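\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Absence of ground state by a sum rule]
{Absence of ground state by a sum rule\\ for the Nelson model on static space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of G\'erard, Hiroshima, Panati and Suzuki: the Nelson Hamiltonian on a static space-time has no ground state if the variable boson mass is $O(|x|^{-\mu})$ for some $\mu>1$. We test the Klein-Gordon equation against truncations of a bounded positive zero energy solution, and control the field by a sum rule. No path measures or heat kernel bounds are needed, and the particle Hamiltonian can be any selfadjoint operator that is bounded below.
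\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the infrared problem for the \emph{Nelson model with variable coefficients}, introduced by G\'erard, Hiroshima, Panati and Suzuki \cite{ghps1,ghps2}. In this model a quantum particle with position $X$, Hamiltonian $K$ and charge density $\rho\geq0$ is the source of a Klein-Gordon field on a static space-time. Up to an additive constant the total energy is formally
\[
H=K+\frac12\int\big(\pi(x)^2+\varphi(x)\,h\varphi(x)\big)\,dx+q\int\rho(x-X)\varphi(x)\,dx,
\]
where $q\neq0$, the fields $\varphi$ and $\pi$ are canonically conjugate, and
\[
h=-c(x)^{-1}\sum_{1\leq j,k\leq3}\partial_j a^{jk}(x)\partial_k\,c(x)^{-1}+m^2(x).
\]

Nelson's model \cite{ne} has $h=-\Delta+m^2$ with constant $m$. For $m=0$ and $\int\rho\neq0$ it has no ground state. Arai, Hirokawa and Hiroshima \cite{ahh} excluded ground states with finite expected boson number in models of this type. This restriction was removed by L\H{o}rinczi, Minlos and Spohn \cite{lms} with path measures, and by Derezi\'nski and G\'erard \cite{dg} and Hirokawa \cite{hi} with the pull-through formula. Hiroshima and Matte \cite{hm} treat the renormalized model with an arbitrary Kato decomposable potential.

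For variable coefficients the answer depends on the decay of the mass. A ground state exists if $m(x)\geq C\langle x\rangle^{-1}$ with $C>0$ and the particle is sufficiently confined \cite{ghps2}. After a partial result in \cite{ghps1}, it was proved in \cite{ghps3} that there is none if
\[
m(x)\in O(\langle x\rangle^{-\mu}),\quad \mu>1;
\]
see also \cite[Section 7]{hsss}. That proof, the only one we know in this generality, extends the method of \cite{lms}. It needs a diffusion process for the particle, a Feynman-Kac-Nelson formula, two-sided Gaussian bounds on the kernel of $\mathrm{e}^{-th}$, an Agmon estimate and a maximal inequality for the paths. We prove the same theorem without these tools, in the following two steps.

\medskip
\noindent{\bf Zero energy solutions.}
The field obeys $\partial_t^2\varphi+h\varphi+q\rho(\cdot-X)=0$. Averaging this equation in a ground state $\psi$ gives, for real test functions $f$,
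\begin{equation}\label{intro}
(\psi|\varphi(hf)\psi)+q(\psi|U_f\psi)=0,\qquad U_f(X)=\int\rho(x-X)f(x)\,dx.
\end{equation}
An identity of this kind is also the starting point of \cite{ahh}. When $\mu>1$, the equation $hf=0$ has a bounded positive solution. If this solution were an admissible test function, the first term in \eqref{intro} would vanish and the second would not. We therefore use its truncations $f_R$ at distance $R$, and have to show that the first term tends to $0$.

\medskip
\noindent{\bf Absence of ground state.}
The difficulty is that $\psi$ may have infinite expected boson number. We get around it with the Cauchy-Schwarz inequality for $H-\inf\sigma(H)\geq0$. The double commutator of $H$ with a field operator is a number, and this leads to
\[
\|\varphi(hf)\psi\|\leq|q|\,\|U_f\|_\infty+\big(\tfrac12\|h^{1/2}f\|\,\|hf\|\big)^{1/2}.
\]
In three dimensions $\|h^{1/2}f_R\|=O(R^{1/2})$ and $\|hf_R\|=O(R^{-1/2})$. The vectors $\varphi(hf_R)\psi$ thus stay bounded, and it follows easily that they tend weakly to $0$.

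The idea of bounding ground state fluctuations by double commutators and the Cauchy-Schwarz inequality comes from many-body theory; see Kennedy, Lieb and Shastry \cite{kls} and Pitaevskii and Stringari \cite{ps}. The elliptic estimates that we use are classical \cite[Chapter 8]{gt}. Our contribution is to combine the two.

\medskip
\noindent{\bf Organization.}
Section \ref{s2} contains the hypotheses and the theorem. The functions $f_R$ are constructed in Section \ref{s3}, and the field is estimated in Section \ref{s4}. Section \ref{s5} concludes the proof. For completeness, Appendix \ref{app} checks that $H$ is well defined.

\section{The Nelson model with variable coefficients}\label{s2}

\subsection{Notation}
Scalar products $(\cdot|\cdot)$ are linear in the second argument, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We write $B_R$ for the open ball of radius $R$ about $0$ in $\rr^3$. We fix $\chi\in C_0^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1$, and put $\chi_R(x)=\chi(x/R)$. Constants $C$ do not depend on $R$, $n$ or $X$.

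Let $\Gamma_{\rm s}(\ch)$ be the bosonic Fock space over $\ch=L^2(\rr^3,dx)$, let $N$ be the number operator, and let $\phi(g)=(a^*(g)+a(g))/\sqrt2$. We use the following standard facts \cite[Chapter 5]{ar}, in which $\omega\geq0$ is selfadjoint and injective on $\ch$. On finite particle vectors built from $\Dom\omega$,
\begin{equation}\label{ccr}
[\phi(g),\phi(g')]=\ii\im(g|g'),\qquad \ii[\dG(\omega),\phi(g)]=\phi(\ii\omega g),
\end{equation}
where $g\in\Dom\omega$ in the second identity. Moreover, whenever the right-hand sides are defined,
\begin{align}
\|a(g)\Phi\|&\leq\|g\|\,\|N^{1/2}\Phi\|,\label{Nest}\\
\|\phi(g)\Phi\|&\leq\sqrt2\,\|\omega^{-1/2}g\|\,\|\dG(\omega)^{1/2}\Phi\|+\|g\|\,\|\Phi\|.\label{Hest}
\end{align}

\subsection{Particle Hamiltonian}
Our only assumption on the particle is
\[
(E)\quad K\text{ is selfadjoint and bounded below on }L^2(\rr^3,dX).
\]
In \cite{ghps3}, $K$ is the form sum of $-\frac12\sum\partial_jA^{jk}(X)\partial_k$, with uniformly elliptic coefficients, and a potential $V(X)\geq b_0\langle X\rangle^{2\delta}$, where $b_0,\delta>0$. Such an operator is selfadjoint and nonnegative, so the hypotheses (E1), (E2), (E3), (E5) of that paper imply (E).

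\subsection{Boson one-particle energy}
Let $\sa(x)=[a^{jk}(x)]$ be a real symmetric matrix and let $c,m$ be real functions. As in \cite{ghps3} we assume
\[
\begin{array}{ll}
(B1)& C_0\one\leq\sa(x)\leq C_1\one,\quad C_0\leq c(x)\leq C_1,\quad C_0>0,\\[1mm]
&\nabla a^{jk}\in O(\langle x\rangle^{-1}),\quad \nabla c,\ \nabla^2c,\ m,\ \nabla m\in O(1),\\[2mm]
(B2)& m\in O(\langle x\rangle^{-\mu})\text{ for some }\mu>1.
\end{array}
\]
It is convenient to write
\[
h=c^{-1}Pc^{-1},\qquad P=-\nabla\cdot\sa\nabla+W,\qquad W=c^2m^2\geq0.
\]
The operator $h\geq0$ is selfadjoint with form domain $H^1(\rr^3)$. Its domain $H^2(\rr^3)$ consists of the $f\in H^1(\rr^3)$ for which the distribution $P(f/c)$ belongs to $L^2$. The one-particle energy $\omega=h^{1/2}$ commutes with complex conjugation and satisfies
\begin{equation}\label{coer}
\|\omega f\|^2\geq C_0\|\nabla(f/c)\|^2,\quad f\in H^1(\rr^3).
\end{equation}
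In particular $\Ker\omega=\{0\}$.

\subsection{Nelson Hamiltonians}
The charge density is a function $\rho$ with
\[
(B3)\quad\rho\geq0,\quad\int\rho(x)\,dx=1,\quad|k|^{-\alpha}\hat\rho\in L^2(\rr^3)\text{ for }\alpha=\tfrac12,1.
\]
Put $\rho_X=\rho(\cdot-X)$. The form factor $v_X=\omega^{-1/2}\rho_X\in\ch$ is defined by
\begin{equation}\label{vX}
(v_X|\omega^{1/2}f)=U_f(X):=\int\rho_X(x)f(x)\,dx,\quad f\in H^1(\rr^3).
\end{equation}
On $\cH=L^2(\rr^3,dX)\otimes\Gamma_{\rm s}(\ch)\cong L^2(\rr^3,dX;\Gamma_{\rm s}(\ch))$ we set
\[
H=H_0+q\phi(v_X),\qquad H_0=K\otimes\one+\one\otimes\dG(\omega),\qquad q\in\rr\setminus\{0\}.
\]
Functions of $X$ act on $\cH$ by multiplication. The next proposition says only that these definitions make sense. It is proved in Appendix \ref{app}.

\begin{proposition}\label{sa}
Assume (E), (B1), (B3). Then \eqref{vX} determines $v_X$, and $\|v_X\|+\|\omega^{-1/2}v_X\|\leq C$. The operator $H$ is selfadjoint on $\Dom H_0$ and bounded below.
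\end{proposition}

\subsection{Absence of ground state for Nelson Hamiltonians}
The following statement contains the main theorem of \cite{ghps3}.

\begin{theorem}\label{main}
Under (E), (B1), (B2) and (B3), the number $E=\inf\sigma(H)$ is not an eigenvalue of $H$.
\end{theorem}

\begin{remark}
The proof uses (B2) only through its consequence that $m\in L^s(\rr^3)$ for some $s<3$. The mass $\langle x\rangle^{-1}$, for which \cite{ghps2} provides ground states, lies in $L^s(\rr^3)$ for every $s>3$.
\end{remark}

\section{Zero energy solutions for the one-particle operator}\label{s3}

In this section we assume (B1) and (B2). All functions are real, and equations are understood in the weak sense.

\subsection{A bounded positive solution}
We will use the strong maximum principle \cite[Theorem 8.19]{gt} in this form: a nonnegative solution $u\in H^1_{\rm loc}(\rr^3)$ of $Pu=0$ is either zero a.e.\ or positive a.e.

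\begin{lemma}\label{zero}
There is a solution $u\in H^1_{\rm loc}(\rr^3)$ of $Pu=0$ such that $0<u\leq1$ a.e.\ and
\begin{equation}\label{cacc}
\int_{B_R}|\nabla u|^2\,dx\leq CR,\quad R\geq1.
\end{equation}
\end{lemma}

\begin{proof}
By the Lax-Milgram theorem there is $w_n\in H^1_0(B_n)$ with $Pw_n=W$ in $B_n$. We extend it by zero. Testing the equation with $\min(w_n,0)$ and with $\max(w_n-1,0)$ shows that $0\leq w_n\leq1$.

Choose $p\geq2$ so large that $r=3p/(2p+1)$ exceeds $3/(2\mu)$. This is possible because $\mu>1$, and it ensures that $W\in L^r(\rr^3)$. Test the equation with $w_n^{p-1}$ and drop the term $\int Ww_n^p\geq0$. With the inequalities of Sobolev and H\"older this gives
\[
\|w_n\|_{3p}^p\leq C\|\nabla(w_n^{p/2})\|_2^2\leq C\int Ww_n^{p-1}\,dx\leq C\|W\|_r\|w_n\|_{3p}^{p-1}.
\]
Hence $\|w_n\|_{3p}\leq C$.

Since $P1=W$, the function $u_n=1-w_n$ solves $Pu_n=0$ in $B_n$. For $n\geq2R$, testing with $\chi_R^2u_n$ and using the Cauchy-Schwarz inequality gives Caccioppoli's estimate
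\[
\int\chi_R^2|\nabla u_n|^2\,dx\leq C\int u_n^2|\nabla\chi_R|^2\,dx\leq CR.
\]
A subsequence of $(u_n)$ therefore converges a.e., and weakly in each $H^1(B_R)$, to a solution $u$ of $Pu=0$ that satisfies $0\leq u\leq1$ and \eqref{cacc}. By Fatou's lemma $1-u\in L^{3p}(\rr^3)$, so $u$ is not the zero function. Thus $u>0$ a.e.
\end{proof}

\begin{remark}
The form of the maximum principle used here needs no regularity theory; we recall the argument from \cite{bp}. Testing $Pu=0$ with $\chi_R^2/(u+\epsilon)$ bounds $\|\nabla\log(1+u/\epsilon)\|_{L^2(B_R)}$ uniformly in $\epsilon>0$. If $u$ vanishes on a subset of $B_R$ of positive measure, Poincar\'e's inequality then bounds $\|\log(1+u/\epsilon)\|_{L^2(B_R)}$ uniformly as well. Letting $\epsilon\to0$ forces $u=0$ on $B_R$.
\end{remark}

\subsection{Truncated solutions}

\begin{proposition}\label{trunc}
For $R\geq1$ the function $f_R=c\chi_Ru$ belongs to $\Dom h$, and
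\[
\|hf_R\|\leq CR^{-1/2},\qquad\|\omega f_R\|\leq CR^{1/2}.
\]
\end{proposition}

\begin{proof}
We have $f_R\in H^1(\rr^3)$, and $Pu=0$ gives
\[
P(\chi_Ru)=-2\nabla\chi_R\cdot\sa\nabla u-u\,\nabla\cdot(\sa\nabla\chi_R).
\]
The right-hand side is supported in $R\leq|x|\leq2R$. On this set $|\nabla\chi_R|\leq CR^{-1}$ and, by (B1), $|\nabla\cdot(\sa\nabla\chi_R)|\leq CR^{-2}$. So $f_R\in\Dom h$, and by \eqref{cacc}
\[
\|hf_R\|\leq CR^{-1}R^{1/2}+CR^{-2}R^{3/2}\leq CR^{-1/2}.
\]
Finally $\|f_R\|\leq CR^{3/2}$, so that $\|\omega f_R\|^2\leq\|f_R\|\,\|hf_R\|\leq CR$.
\end{proof}

\section{The field in a ground state}\label{s4}

In this section we assume (E), (B1), (B3), and suppose that $H\psi=E\psi$ with $\|\psi\|=1$. Since $\psi\in\Dom H_0$, the vector $\phi(g)\psi$ is defined for every $g\in\Dom\omega^{-1/2}$, by \eqref{Hest}.

\subsection{Equation of motion and sum rule}

\begin{lemma}\label{sum}
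Let $g\in\Dom\omega\cap\Dom\omega^{-1/2}$. Then $\phi(g)\psi\in\Dom H$, and
\begin{align}
\ii(H-E)\phi(g)\psi&=\big(\phi(\ii\omega g)-q\im(v_X|g)\big)\psi,\label{eom}\\
\|(H-E)^{1/2}\phi(g)\psi\|^2&=\tfrac12\|\omega^{1/2}g\|^2.\label{rule}
\end{align}
\end{lemma}

\begin{proof}
Put $D=\phi(\ii\omega g)-q\im(v_X|g)$. By \eqref{ccr},
\[
\ii(H\Phi|\phi(g)\Psi)-\ii(\phi(g)\Phi|H\Psi)=(\Phi|D\Psi)
\]
for $\Phi,\Psi$ in the algebraic tensor product of $\Dom K$ with the finite particle vectors built from $\Dom\omega$. This space is a core for $H_0$, and $H$, $\phi(g)$, $D$ are $H_0$-bounded by \eqref{Hest}. So the identity extends to $\Dom H_0=\Dom H$. For $\Psi=\psi$ it reads
\[
\ii((H-E)\Phi|\phi(g)\psi)=(\Phi|D\psi),\quad\Phi\in\Dom H.
\]
As $H$ is selfadjoint, $\phi(g)\psi\in\Dom H$ and \eqref{eom} holds.

Now take the scalar product of \eqref{eom} with $\phi(g)\psi$ and compare imaginary parts. The term containing $\im(v_X|g)$ does not contribute, because a bounded real function of $X$ commutes with $\phi(g)$. The first relation in \eqref{ccr}, which extends to $\Dom H_0$ as a form identity, then yields
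\[
(\phi(g)\psi|(H-E)\phi(g)\psi)=\im(\phi(g)\psi|\phi(\ii\omega g)\psi)=\tfrac12\im(g|\ii\omega g).
\]
This is \eqref{rule}.
\end{proof}

\subsection{Bound on the field}
The operator written $\varphi(hf)$ in the introduction is $\phi(\omega^{3/2}f)$.

\begin{proposition}\label{key}
For every real $f\in\Dom h$,
\begin{gather}
(\psi|\phi(\omega^{3/2}f)\psi)+q(\psi|U_f\psi)=0,\label{mean}\\
\|\phi(\omega^{3/2}f)\psi\|\leq|q|\,\|U_f\|_\infty+\big(\tfrac12\|\omega f\|\,\|hf\|\big)^{1/2}.\label{bound}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{Hest} and \eqref{vX}, all terms are continuous in $f$ for the graph norm of $h$. Replacing $f$ by $\one_{[0,n]}(\omega)f$, we may thus assume $f\in\Dom\omega^{5/2}$. Lemma \ref{sum} then applies to both $g=-\ii\omega^{1/2}f$ and $g=\omega^{3/2}f$. Let
\[
\xi=\phi(-\ii\omega^{1/2}f)\psi,\qquad\eta=\phi(\omega^{3/2}f)\psi.
\]
Since $U_f$ is real, \eqref{eom} and \eqref{vX} give
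\[
\ii(H-E)\xi=\eta+qU_f\psi.
\]
The scalar product of this equation with $\psi$ is \eqref{mean}. Its scalar product with $\eta$, together with \eqref{rule}, gives
\begin{align*}
\|\eta\|^2&\leq\|(H-E)^{1/2}\eta\|\,\|(H-E)^{1/2}\xi\|+|q|\,\|U_f\|_\infty\|\eta\|\\
&=\tfrac12\|hf\|\,\|\omega f\|+|q|\,\|U_f\|_\infty\|\eta\|.
\end{align*}
This quadratic inequality for $\|\eta\|$ implies \eqref{bound}.
\end{proof}

\section{Absence of ground state}\label{s5}

\subsection{Proof of Theorem \ref{main}}
We need one more elementary fact about Fock space.

\begin{lemma}\label{weak}
Let $\psi\in\Dom H_0$, and let $g_n\in\Dom\omega^{-1/2}$ tend weakly to $0$ in $\ch$. If $\sup_n\|\phi(g_n)\psi\|<\infty$, then $\phi(g_n)\psi$ tends weakly to $0$ in $\cH$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H\psi=E\psi$ with $\|\psi\|=1$. Take $f_n=c\chi_nu$ from Proposition \ref{trunc} and put $g_n=\omega^{3/2}f_n$. Then
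\[
\|g_n\|^2\leq\|\omega f_n\|\,\|hf_n\|\leq C,\qquad\|\omega^{1/2}g_n\|=\|hf_n\|\to0.
\]
The range of $\omega^{1/2}$ is dense, so $g_n\to0$ weakly. By (B3) we have $0\leq U_{f_n}\leq C_1$, so \eqref{bound} shows that $\|\phi(g_n)\psi\|$ is bounded. Lemma \ref{weak} now gives $(\psi|\phi(g_n)\psi)\to0$. Since $q\neq0$, it follows from \eqref{mean} that $(\psi|U_{f_n}\psi)\to0$.

On the other hand, by dominated convergence,
\[
(\psi|U_{f_n}\psi)\to\int\|\psi(X)\|^2\Big(\int\rho(x-X)c(x)u(x)\,dx\Big)dX.
\]
The inner integral is positive for every $X$, because $cu>0$ a.e., $\rho\geq0$ and $\int\rho=1$. So the limit is positive, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{weak}}
Let $\Pi_k=\one_{[0,k]}(N)$. For each $k$, the operators $a(g_n)\Pi_k$ are uniformly bounded by \eqref{Nest}. They tend to $0$ on symmetrized product vectors, since $g_n\to0$ weakly, and hence they tend to $0$ strongly. If $\Phi=\Pi_k\Phi$, then
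\[
\sqrt2\,(\Phi|\phi(g_n)\psi)=(a(g_n)\Phi|\psi)+(\Phi|a(g_n)\Pi_{k+1}\psi)\to0.
\]
Such vectors $\Phi$ are dense and $\phi(g_n)\psi$ is bounded, which proves the lemma.\qed

\appendix
\section{Proof of Proposition \ref{sa}}\label{app}

The corresponding verification in \cite{ghps3} uses the inequality $-\Delta\leq Ch$. This can fail under (B1): take $\sa=\one$, $m=0$, $c=2+\sin x_1$ and test on $c\chi_R$. We use \eqref{coer} and the positivity of $\rho$ instead.

Let $g\in H^1(\rr^3)$. Apply Parseval's identity to $|g|$ and a nonnegative mollification of $\rho_X$, and remove the mollifier by Fatou's lemma. By (B3) with $\alpha=1$ this gives $\int\rho_X|g|\,dx\leq C\|\nabla g\|$. Taking $g=f/c$ and using \eqref{coer}, we obtain
\begin{equation}\label{a1}
|U_f(X)|\leq C\|\omega f\|,\quad f\in H^1(\rr^3).
\end{equation}
Next, $\Dom\omega=H^1(\rr^3)$ implies $1-\Delta\leq C(1+\omega)^2$. By (B3) with $\alpha=\frac12$ and the operator monotonicity of the square root,
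\begin{equation}\label{a2}
|U_f(X)|\leq C\|(1-\Delta)^{1/4}f\|\leq C\|(1+\omega)^{1/2}f\|.
\end{equation}
This holds first for $f\in C_0^\infty(\rr^3)$, and then on $H^1(\rr^3)$ by \eqref{a1} and density.

Applying \eqref{a1} to $\one_{[0,1]}(\omega)f$ and \eqref{a2} to $\one_{(1,\infty)}(\omega)f$, we get $|U_f(X)|\leq C\|\omega^{1/2}f\|$. As $\omega^{1/2}H^1(\rr^3)$ is dense in $\ch$, the Riesz theorem provides a unique $v_X$ satisfying \eqref{vX}, and $\|v_X\|\leq C$. It is measurable in $X$ because each $U_f$ is. Inserting $f=\omega^{-3/2}\one_{[1/n,n]}(\omega)v_X$ in \eqref{a1} and letting $n\to\infty$ gives $\|\omega^{-1/2}v_X\|\leq C$. By \eqref{Hest}, $\phi(v_X)$ is then $H_0$-bounded with relative bound $0$, and the Kato-Rellich theorem applies.\qed

\end{document}
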